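# The complexity of restricted enveloping algebras of Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a restricted Lie superalgebra in characteristic $p>2$. Over perfect fields, Usefi determined when $u(L)$ satisfies a polynomial identity that fails for $2\times2$ matrices. We solve this problem over every field and for matrices of every size up to $p$, and we show that our criterion fails at size $p+1$. When the derived algebra of $L_0$ is $p$-nilpotent, we solve it for all sizes by an exact formula. For arbitrary $L$ and all sizes, we prove a structure theorem of Isaacs–Passman type with explicit bounds.

## 1. Introduction

Throughout, $F$ is a field of characteristic $p>2$, and $L=L_0\oplus L_1$ is a restricted Lie superalgebra over $F$ of arbitrary dimension. Its bracket is $(\,,\,)$ and its restricted enveloping algebra is $u(L)$. For $p=3$ we assume, as usual, that $((y,y),y)=0$ for $y\in L_1$.

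Ideals of $L$ are graded and restricted. Modules are not assumed graded unless we say so. A subset of $L_0$ is *$p$-nil* if its elements are nilpotent in $u(L)$. It is *$p$-nilpotent* if they are nilpotent of bounded index.

The *complexity* $c(R)$ of a unital PI algebra $R$ is the largest $d$ such that $M_d(F)$ satisfies all identities of $R$. Thus $c(R)\le n$ means that $R$ satisfies an identity failing in $M_{n+1}(F)$. In particular, $c(R)=1$ means that $R$ satisfies a *non-matrix* identity.

Let $I_n(R)$ be the ideal generated by the values of the standard polynomial $s_{2n}$. Then $I_1(R)$ is the commutator ideal, and $I_{n+1}(R)\subseteq I_n(R)$.

### Previous results

**Petrogradsky [P].** *The algebra $u(L)$ is PI if and only if there are ideals $B\subseteq A$ of $L$ such that $L/A$ and $B$ are finite-dimensional, $(A,A)\subseteq B$, $(B,B)=0$, and $B_0$ is $p$-nilpotent.*

**Riley–Wilson [RW].** *If $L_1=0$, the following are equivalent: $u(L)$ satisfies a non-matrix identity; $u(L)$ is PI and $(L,L)$ is $p$-nilpotent; $I_1(u(L))$ is nil of bounded index.*

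**Usefi [U].** *Let $F$ be perfect, and let $M$ be the span of all $y\in L_1$ with $(y,y)$ $p$-nilpotent. The following are equivalent:*

1. *$u(L)$ satisfies a non-matrix identity;*
2. *$u(L)$ is PI, $(L_0,L_0)$ and $(M,L_1)$ are $p$-nilpotent, $\dim L_1/M\le1$, and $(L_1,L_0)\subseteq M$;*
3. *$I_1(u(L))$ is nil of bounded index.*

Usefi also showed that this characterization fails over imperfect fields. Ordinary enveloping algebras with non-matrix identities were treated in [BRU]. I know of no earlier characterization for restricted Lie superalgebras over imperfect fields, or for larger matrices.

### New results

Let $H$ be the restricted ideal of $L_0$ generated by $(L_0,L_0)$, and put $\bar L_0=L_0/H$. The algebra $u(\bar L_0)$ is commutative. A *$k$-minor* of $L$ is an element
$$\det\big(\overline{(y_i,z_j)}\big)_{1\le i,j\le k}\in u(\bar L_0),\qquad y_i,z_j\in L_1 .$$
Define $r(L)$ to be the least $r\ge0$ such that the $(r+1)$-minors are nilpotent of bounded index. Put $r(L)=\infty$ if there is no such $r$.

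**Theorem A.** *Let $F$ be any field of characteristic $p>2$, and let $u(L)$ be PI.*

*(a) If $(L_0,L_0)$ is not $p$-nilpotent, then $c(u(L))\ge p$.*

*(b) If $(L_0,L_0)$ is $p$-nilpotent, then $r(L)$ is finite and*
$$c(u(L))=2^{\lfloor r(L)/2\rfloor}.$$

**Theorem B.** *Let $F$ be any field of characteristic $p>2$, and let $1\le n<p$. The following are equivalent:*

1. *$u(L)$ satisfies an identity that fails in $M_{n+1}(F)$;*
2. *$u(L)$ is PI, $(L_0,L_0)$ is $p$-nilpotent, and $r(L)\le 2\lfloor\log_2n\rfloor+1$;*
3. *$I_n(u(L))$ is nil of bounded index.*

*If $(L_0,L_0)$ is $p$-nilpotent, they are equivalent for every $n\geq 1$.*

*For $n=1$, the condition $r(L)\le1$ holds if and only if there are a power $q$ of $p$, an element $w\in\bar L_0$, and an $F$-linear map $\varphi:L_1\to F^{1/q}$ such that*
$$\overline{(y,z)}^{\,q}=\big(\varphi(y)\varphi(z)\big)^q\,w\qquad\text{for all }y,z\in L_1. \tag{$*$}$$

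Usefi's theorem is the case where $n=1$ and $F$ is perfect; see Section 5.

For the remaining cases, let $\iota(L)$ be the least codimension of an ideal $K$ such that $(K,K)_0=(K_0,K_0)+(K_1,K_1)$ is $p$-nilpotent.

**Theorem C.** *Let $F$ be algebraically closed, let $u(L)$ be PI, and put $c=c(u(L))$. Then*
$$\log_p c\ \le\ \iota(L)\ \le\ 4c^2\log_2(2c^2).$$

The upper bound depends neither on $p$ nor on the degree of an identity. Complexity is unchanged by field extension (Corollary 4), so over any field Theorem C applies to $L\otimes\bar F$. No exact formula is claimed when $(L_0,L_0)$ is not $p$-nilpotent.

### Sources of the methods

Over infinite fields, the equivalence of (1) and (3) in Theorem B also follows from Samoilov's theorem that the radical of a relatively free algebra is nil of bounded index [Sa]. The new content of Theorem B is the criterion (2), together with $(*)$.

The use of the regular representation in Lemma 1 follows [RW] and [U], and goes back to Passman. Proposition 6 is a modular version of Sergeev's correction [Se] of Kac's theorem on solvable complex Lie superalgebras, and its Step 2 follows Sergeev's argument. For related results on finite-dimensional modular superalgebras, see Shu [Sh]. Theorem C is modelled on the Isaacs–Passman theorem for groups [IP], and its tensor product argument on Gallagher's theorem in character theory.

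## 2. Preliminaries

We use the PBW theorem and the classical theorems of PI theory [Ro]. In particular we need three standard facts.

**(F1)** *If $I_n(R)$ is nil of bounded index, then $R$ is PI and $c(R)\le n$.*

Indeed, $R$ satisfies some identity $(x_0s_{2n})^N$. This fails in $M_{n+1}(F)$, since $s_{2n}(e_{11},e_{12},e_{22},\dots,e_{nn},e_{n,n+1})=e_{1,n+1}$.

**(F2)** *Let $\Omega\supseteq F$ be a field. If the image of an $F$-algebra homomorphism $R\to M_d(\Omega)$ spans $M_d(\Omega)$ over $\Omega$, then $d\le c(R)$.*

The image is prime of PI-degree $d$, so Posner's theorem applies. If its centre is finite, it is a $d\times d$ matrix algebra over a finite field. If its centre is infinite, it has the same identities as a $d\times d$ matrix algebra over an extension of $F$. In either case $M_d(F)$ satisfies its identities.

**(F3)** *The class of nil algebras of bounded index is closed under extensions and under $J\mapsto M_m(J)$.*

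The first assertion is clear. For the second, Levitzki's theorem says that the free $m^2$-generated algebra satisfying $x^N=0$ is nilpotent. Apply this to the entries of a matrix.

**Lemma 1.** *Let $u(L)$ be PI, take $A,B$ as in Petrogradsky's theorem, and let $C$ be the commutative algebra $u(A_0/B_0)$. There are integers $m,\ell$ and a homomorphism $\rho:u(L)\to M_m(C)$ such that:*

*(i) $\ker\rho$ is nil of bounded index;*

*(ii) $\rho(u(L))$ lies in the $C$-span of the images of products of at most $\ell$ elements of $L$, the empty product included.*

*Proof.* The augmentation ideal of $u(B)$ is generated by finitely many supercommuting nilpotent elements, so it is nilpotent. Hence the kernel $Bu(L)=u(L)B$ of $u(L)\to u(L/B)$ is nilpotent. We may therefore assume that $B=0$, so that $A$ is abelian.

Put $D=u(A)=C\otimes\Lambda(A_1)$ and $J=A_1D$, so that $D/J=C$. The even part of an element of $J$ is a sum of central elements of square zero, and its odd part has square zero. Hence $J$ satisfies $x^p=0$.

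Let $e_1=1,e_2,\dots,e_m$ be the PBW monomials in a homogeneous basis of a complement to $A$, ordered by nondecreasing length. They form a basis of $u(L)$ as a right $D$-module. Left multiplication embeds $u(L)$ in $M_m(D)$. Let $\rho$ be this embedding followed by reduction modulo $J$. Its kernel embeds in $M_m(J)$, so (i) follows from (F3).

For homogeneous $a\in A$, the product $ae_j$ equals $\pm e_ja$ plus terms $e_ia'$ with $a'\in A$ and $e_i$ shorter than $e_j$. The sign is $+$ if $a$ is even. So $\rho(a)$ is a scalar matrix plus a strictly upper triangular matrix. A product of $m$ strictly upper triangular matrices is zero. Hence $\rho(D)$ lies in the $C$-span of the products of fewer than $m$ matrices $\rho(a)$. Since $u(L)=\sum e_jD$, this proves (ii). ∎

**Lemma 2.** *Let $C$ be a commutative $F$-algebra, $X\subseteq M_m(C)$, and $q$ a power of $p$. Suppose that $w^q=0$ whenever $w$ is a product of between $1$ and $m$ elements of $X$. Then $z^{mq}=0$ for all $z$ in the $C$-span of $X$.*

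*Proof.* Write $z=x_1+\dots+x_k$, where each $x_i$ is a $C$-multiple of an element of $X$. Amitsur's formula [A, RS] is the identity
$$\det(1-Tz)=\prod_w\det\big(1-T^{|w|}w(x_1,\dots,x_k)\big)$$
in $C[[T]]$, where $w$ runs over the Lyndon words in $k$ letters.

The $q$-th power of the factor indexed by $w$ is $\det(1-T^{q|w|}w^q)$, which equals $1$ if $|w|\le m$. Hence $\det(1-Tz)^q\equiv1 \pmod{T^{q(m+1)}}$. Writing $\det(1-Tz)=1+\sigma_1T+\dots+\sigma_mT^m$, we get $\sigma_i^q=0$ for all $i$. Now raise the Cayley–Hamilton relation $z^m+\sigma_1z^{m-1}+\dots+\sigma_m=0$ to the power $q$. ∎

## 3. Reduction to simple modules

The simple modules of $u(L)$ do not determine its complexity (Example 3 below). We show that those of an ultrapower do.

Fix a nonprincipal ultrafilter on $\mathbb N$ and write $X^*$ for the ultrapower of $X$. Then $L^*$ is a restricted Lie superalgebra over the field $F^*$. Finitely many $F^*$-independent elements of $L^*$ have $F$-independent components for almost all indices. By the PBW theorem, the natural map
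$$u(L^*)\longrightarrow u(L)^*$$
is therefore injective. In particular, $u(L^*)$ satisfies every identity of $u(L)$.

For an algebraically closed field $\Omega\supseteq F^*$, put $L_\Omega=L^*\otimes_{F^*}\Omega$. Let $b(L)$ be the supremum of the dimensions of the finite-dimensional simple $u(L_\Omega)$-modules, over all such $\Omega$.

**Proposition 3.** *If $u(L)$ is PI, then $c(u(L))=b(L)$, and $I_n(u(L))$ is nil of bounded index for all $n\ge c(u(L))$.*

*Proof.* Burnside's theorem and (F2) give $b(L)\le c(u(L))$. Put $n=b(L)$. By (F1), it suffices to show that $I_n(u(L))$ is nil of bounded index.

Take $\rho,C,m,\ell$ from Lemma 1. Let $Y$ be the set of all elements
$$w_0\,s_{2n}(w_1,\dots,w_{2n})\,w_{2n+1},$$
where each $w_i$ is a product of at most $\ell$ elements of $L$. By Lemma 1(ii) and multilinearity, $\rho(I_n(u(L)))$ lies in the $C$-span of $\rho(Y)$. By Lemmas 1(i) and 2, it is enough to show that the products of between $1$ and $m$ elements of $\rho(Y)$ are nilpotent of bounded index.

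Suppose not. For each $j$, choose such a product $h_j$ of elements of $Y$ with $\rho(h_j)^j\ne0$. Each $h_j$ is the value, at elements of $L$, of one of finitely many noncommutative polynomials. One of these polynomials occurs for almost all $j$. Hence $h=(h_j)$ lies in $I_n(u(L^*))$.

The matrix $\rho^*(h)\in M_m(C^*)$ is not nilpotent, so some entry of $\rho^*(h)^m$ is not nilpotent. Choose a homomorphism from $C^*$ to an algebraically closed field $\Omega$ that does not kill this entry. It embeds $F^*$ in $\Omega$, and it makes $\Omega^m$ a $u(L_\Omega)$-module on which $h^m\neq0$.

All composition factors of this module have dimension at most $n$. By the Amitsur–Levitzki theorem, $h$ annihilates them. Thus $h^m$ acts as zero, a contradiction. ∎

**Corollary 4.** *If $u(L)$ is PI and $E\supseteq F$ is a field, then $u(L\otimes E)$, as an $E$-algebra, has complexity $c(u(L))$.*

*Proof.* The algebra $u(L\otimes E)=u(L)\otimes E$ is PI, and $I_n(u(L\otimes E))$ is the $E$-span of $I_n(u(L))$. Apply Lemma 1 to $L\otimes E$, and Lemma 2 to the image of $I_n(u(L))$. They show that if $I_n(u(L))$ is nil of bounded index, then so is its $E$-span. The converse is trivial. Now use Proposition 3 and (F1). ∎

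## 4. Dimensions of simple modules

In this section $\Omega$ is algebraically closed of characteristic $p>2$. A *character* of a restricted Lie algebra $\mathfrak h$ over $\Omega$ is an algebra homomorphism $u(\mathfrak h)\to\Omega$. Equivalently, it is a linear form $\lambda$ that vanishes on $[\mathfrak h,\mathfrak h]$ and satisfies $\lambda(x^{[p]})=\lambda(x)^p$.

Call $\mathfrak h$ *triangular* if all finite-dimensional simple $u(\mathfrak h)$-modules are one-dimensional. In that case every finite-dimensional $u(\mathfrak h)$-module has a complete flag of submodules.

The next statement may be known, and we include a short proof.

**Proposition 5.** *If all finite-dimensional simple $u(\mathfrak h)$-modules have dimension less than $p$, then $\mathfrak h$ is triangular.*

*Proof.* Replacing $\mathfrak h$ by its image in a given simple module, we may assume $\dim\mathfrak h<\infty$. We use induction on $\dim\mathfrak h$, the case $\mathfrak h=0$ being trivial.

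Let $\mathfrak b$ be a maximal proper restricted subalgebra. Every simple $u(\mathfrak b)$-module is a composition factor of $u(\mathfrak h)$, hence of the restriction of a simple $u(\mathfrak h)$-module. By induction $\mathfrak b$ is triangular. Its regular representation then shows that it is solvable.

A one-dimensional $\mathfrak b$-submodule of $\mathfrak h/\mathfrak b$ gives an element $y\notin\mathfrak b$ and a character $\alpha$ of $\mathfrak b$ with
$$[x,y]\in\alpha(x)y+\mathfrak b\qquad(x\in\mathfrak b).$$
Then $\mathfrak s=\mathfrak b+\Omega y$ is a Lie subalgebra. It generates $u(\mathfrak h)$ by the maximality of $\mathfrak b$.

Since $1/2\in\mathbb F_p$, the form $\alpha/2$ is a character of $\mathfrak b$. Let $V$ be a simple quotient of the $u(\mathfrak h)$-module induced from it. Let $v\neq0$ be the image of the generator, and put $d=\dim V$. By induction on $i$,
$$xy^iv\in(i+\tfrac12)\alpha(x)\,y^iv+\sum_{j<i}\Omega y^jv\qquad(x\in\mathfrak b).$$
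So the vectors $y^iv$ span $V$, and $v,yv,\dots,y^{d-1}v$ is a basis. It follows that
$$\operatorname{tr}_V(x)=\tfrac12d^2\alpha(x)\qquad(x\in\mathfrak b).$$

If $x\in\ker\alpha$, then $[x,y]$ lies in $\mathfrak b$ and has trace zero. As $0<d<p$, we get $[x,y]\in\ker\alpha$. Thus $\ker\alpha$ is a solvable ideal of $\mathfrak s$ of codimension at most $2$, and $\mathfrak s$ is solvable. Lie's theorem holds for modules of dimension less than $p$. Hence every simple $u(\mathfrak h)$-module is one-dimensional. ∎

Now let $\mathfrak g$ be a restricted Lie superalgebra over $\Omega$, of any dimension. A character $\lambda$ of $\mathfrak g_0$ defines a symmetric $\mathfrak g_0$-invariant form on $\mathfrak g_1$ by
$$\beta_\lambda(y,z)=\lambda((y,z)).$$

**Proposition 6.** *Suppose $\mathfrak g_0$ is triangular. The dimensions of the finite-dimensional simple $u(\mathfrak g)$-modules are exactly the numbers $2^{\lfloor \operatorname{rk}\beta_\lambda/2\rfloor}$, where $\lambda$ runs over the characters of $\mathfrak g_0$ with $\operatorname{rk}\beta_\lambda<\infty$.*

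*Proof.* Call $P\subseteq\mathfrak g_1$ *admissible* for $\lambda$ if it is a $\mathfrak g_0$-submodule of finite codimension and $\beta_\lambda(P,P)=0$. Call it *saturated* if, moreover, $P+\Omega y$ is not admissible for any $y\notin P$. If $\beta_\lambda$ has finite rank, its radical is admissible, so a saturated subspace exists.

*Step 1: saturated subspaces.* Let $P$ be saturated and $Q=P^\perp$. The finite-dimensional module $Q/P$ has no isotropic one-dimensional submodule. By invariance of the form, a non-isotropic one-dimensional submodule is trivial, and its orthogonal complement is a complementary submodule.

If $\dim Q/P\ge2$, applying this twice gives a trivial two-dimensional submodule. That contains an isotropic line, which is impossible. Hence $Q/P$ is trivial, nondegenerate, and of dimension at most $1$.

In particular, the radical of $\beta_\lambda$ lies in $P$. Put $k=\dim\mathfrak g_1/Q$. The form pairs $P/\operatorname{rad}\beta_\lambda$ perfectly with $\mathfrak g_1/Q$. Therefore
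$$\operatorname{rk}\beta_\lambda=2k+\dim Q/P,\qquad k=\lfloor\operatorname{rk}\beta_\lambda/2\rfloor .$$

Extend $\lambda$ to a one-dimensional module of $u(\mathfrak g_0+Q)$ as follows. Let $P$ act as zero. If $Q\ne P$, write $Q=P+\Omega e$ with $\beta_\lambda(e,e)=2$, and let $e$ act as $1$ or as $-1$. The defining relations hold because $(\mathfrak g_0,Q)\subseteq P$ and $\beta_\lambda(P,Q)=0$. Let $V$ be the induced $u(\mathfrak g)$-module, with generator $v$. It has dimension $2^k$.

*Step 2: $V$ is simple.* Choose $\mathfrak g_0$-submodules $Q=Q_0\subset\dots\subset Q_k=\mathfrak g_1$ with $Q_i=Q_{i-1}\oplus\Omega y_i$. Choose $z_1,\dots,z_k\in P$ with $\beta_\lambda(z_j,y_i)=\delta_{ij}$.

Put $V_i=u(\mathfrak g_0+Q_i)v$, so that $V_0=\Omega v$. By PBW, each element of $V_i$ is uniquely of the form $a+y_ia'$ with $a,a'\in V_{i-1}$. For $z\in P$,
$$z(a+y_ia')=\big(za+(z,y_i)a'\big)-y_i\,za'. \tag{1}$$
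By (1) and induction, every product of $2^i$ elements of $P$ annihilates $V_i$.

We claim that the common kernel of $z_1,\dots,z_i$ in $V_i$ is $\Omega v$. This is clear for $i=0$. Suppose they annihilate $a+y_ia'$. By (1) they annihilate $a'$, so by induction $a'=\gamma v$ with $\gamma\in\Omega$. Then (1) gives $z_ja=-\gamma\delta_{ij}v$ for $j\le i$. The equations with $j<i$ give $a\in\Omega v$, by induction again. The equation with $j=i$ then gives $\gamma=0$. This proves the claim.

Every nonzero submodule of $V$ contains a nonzero vector annihilated by $P$, and so contains $v$. Thus $V$ is simple.

*Step 3: there are no other simple modules.* Let $W$ be a finite-dimensional simple module. Among the common eigenvectors of $\mathfrak g_0$ in $W$, choose $v$ such that $P=\{y\in\mathfrak g_1:yv=0\}$ has least codimension. Let $\lambda$ be the weight of $v$. Then $P$ is admissible for $\lambda$.

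Suppose that $P+\Omega y$ is admissible for some $y\notin P$. Then $yv\ne0$. For $x\in\mathfrak g_0$ and $z\in P$ we have
$$xyv=(x,y)v+\lambda(x)yv\in\Omega yv,$$
$$zyv=\beta_\lambda(z,y)v-yzv=0,\qquad y^2v=\tfrac12\beta_\lambda(y,y)v=0 .$$
So $yv$ is a common eigenvector with a larger annihilator, contrary to the choice of $v$. Hence $P$ is saturated.

If $Q=P+\Omega e$ as in Step 1, then $e^2v=v$, and $ev$ has weight $\lambda$ and is annihilated by $P$. In that case replace $v$ by a nonzero one of the vectors $v\pm ev$. In both cases $W$ is a quotient of a module $V$ from Step 1, and so $W\cong V$ by Step 2. ∎

## 5. Proofs of Theorems A and B

**Proof of Theorem A.** (a) Suppose $c(u(L))<p$. By Proposition 3, $b(L_0)=c(u(L_0))<p$. Proposition 5 then gives $b(L_0)=1$. By Proposition 3 again, $I_1(u(L_0))$ is nil of bounded index. It contains $(L_0,L_0)$, which is therefore $p$-nilpotent.

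(b) By the Riley–Wilson theorem, $I_1(u(L_0))$ is nil of bounded index. It contains $H$, so $H$ is $p$-nilpotent. Also $b(L_0)=c(u(L_0))=1$, so every $(L_\Omega)_0$ is triangular.

Let $\lambda$ be a character of some $(L_\Omega)_0$. It vanishes on nilpotent elements, in particular on $H^*$ and on $B_0^*$, where $A,B$ are as in Petrogradsky's theorem. Hence $A_1^*\otimes\Omega$ is totally isotropic for $\beta_\lambda$, and
$$\operatorname{rk}\beta_\lambda\le2\dim L_1/A_1 .$$
Moreover, the characters of $(L_\Omega)_0$ correspond exactly to the $F^*$-algebra homomorphisms $u(\bar L_0^*)\to\Omega$, where $\bar L_0^*=L_0^*/H^*$.

For each $k\geq1$, the following are equivalent:

- $\operatorname{rk}\beta_\lambda<k$ for all $\Omega$ and $\lambda$;
- every $k\times k$ determinant $\det(\overline{(y_i,z_j)})\in u(\bar L_0^*)$, with $y_i,z_j\in L_1^*$, is nilpotent;
- the $k$-minors of $L$ are nilpotent of bounded index.

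The first two are equivalent because an element of a commutative ring is nilpotent exactly when every homomorphism to an algebraically closed field kills it. For the last two, use the embedding $u(\bar L_0^*)\subseteq u(\bar L_0)^*$. A uniform bound passes to the ultrapower. If there is no such bound, a sequence of $k$-minors $\Delta_j$ with $\Delta_j^j\ne0$ defines a non-nilpotent determinant.

Thus $r(L)=\max_{\Omega,\lambda}\operatorname{rk}\beta_\lambda<\infty$. Propositions 3 and 6 give $c(u(L))=b(L)=2^{\lfloor r(L)/2\rfloor}$. ∎

**Proof of Theorem B.** Conditions (1) and (3) are equivalent for every $n$, by Proposition 3 and (F1). The assertions about (2) follow from Theorem A, since $2^{\lfloor r/2\rfloor}\le n$ if and only if $r\le2\lfloor\log_2n\rfloor+1$.

If $(*)$ holds, then every $2$-minor has $q$-th power zero, so $r(L)\le1$.

Conversely, let $r(L)\le1$. Choose a power $q$ of $p$ such that every $2$-minor has $q$-th power zero. Put $\gamma(y,z)=\overline{(y,z)}^{\,q}\in\bar L_0$. The map $\gamma$ is symmetric and biadditive, and $\gamma(ay,z)=a^q\gamma(y,z)$ for $a\in F$. If $\gamma=0$, take $\varphi=0$.

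Otherwise, since $p\neq 2$, there is $e\in L_1$ with $w=\gamma(e,e)\ne0$. By the choice of $q$,
$$\gamma(y,z)\,w=\gamma(y,e)\,\gamma(z,e) \tag{2}$$
in $u(\bar L_0)$. Since $p>2$, the PBW theorem shows that the symmetric square of $\bar L_0$ embeds in $u(\bar L_0)$. So (2) also holds in the symmetric algebra of $\bar L_0$, a domain in which $w$ is prime.

Taking $z=y$ in (2) shows that $\gamma(y,e)=g(y)w$ for some $g(y)\in F$. Then (2) gives $\gamma(y,z)=g(y)g(z)w$. The map $\varphi=g^{1/q}$ is $F$-linear and satisfies $(*)$. ∎

**Recovering Usefi's theorem.** Suppose $u(L)$ satisfies a non-matrix identity. If $w$ in $(*)$ is nilpotent, enlarge $q$ and take $\varphi=0$. Since $H$ is $p$-nilpotent, $(*)$ then shows in all cases that $M=\ker\varphi$ and that $(M,L_1)$ is $p$-nilpotent. Thus $L_1/M$ embeds in $F^{1/q}$, and $\dim L_1/M\le1$ if $F$ is perfect. Also $(L_1,L_0)\subseteq M$, because $(L_1,L_0)$ lies in the nil ideal $I_1(u(L))$.

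Conversely, suppose $\dim L_1/M\le1$ and $(M,L_1)$ is $p$-nilpotent. Every $2$-minor lies in the ideal generated by the image of $(M,L_1)$, so $r(L)\le1$. In particular, the condition $(L_1,L_0)\subseteq M$ in Usefi's criterion is redundant.

## 6. Proof of Theorem C

In this section $F$ is algebraically closed. For a finite-dimensional graded-simple module $V$ over a superalgebra, let $S_V$ be the image of that superalgebra in $\operatorname{End}V$. We use the following standard facts [K, Chapter 12].

- The algebra $S_V$ is graded-simple.
- Either $V$ is simple and $\dim S_V=(\dim V)^2$, or $V$ is a direct sum of two simple modules of equal dimension and $\dim S_V=\frac12(\dim V)^2$.
- A graded tensor product of finite-dimensional graded-simple algebras is graded-simple.

Put $f(n)=2n^2\log_2(2n^2)$.

**Lemma 7.** *Suppose $u(L)$ is PI and all its finite-dimensional simple modules have dimension at most $n$. Then $L$ has an ideal $K$ of codimension at most $f(n)$ such that $(K,K)_0$ is $p$-nil.*

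*Proof.* For a restricted Lie superalgebra $K$, let $\delta(K)$ be the supremum of $\dim S_V$ over its finite-dimensional graded-simple modules. Equivalently, it is the supremum of the dimensions of the finite-dimensional graded-simple quotients of $u(K)$. We have $\delta(L)\le2n^2$.

*Claim. If $K'\subseteq K$ are ideals of finite codimension in $L$ and $\delta(K/K')>1$, then $\delta(K)\ge2\delta(K')$.*

Let $W$ be a finite-dimensional graded-simple $u(K')$-module. Let $V$ be a graded-simple quotient of $u(K)\otimes_{u(K')}W$. Then $W$ embeds in $V$. Since $K'$ is an ideal, the PBW filtration shows that all graded $K'$-composition factors of $V$ have dimension $\dim W$. There are three cases.

- If $V\ne W$, then $\dim V\ge2\dim W$. So $\dim S_V\ge2(\dim W)^2\ge2\dim S_W$.
- If $V=W$ and $S_W\subsetneq S_V$, then $\dim S_V=2\dim S_W$.
- If $V=W$ and $S_W=S_V$, choose a finite-dimensional graded-simple quotient $S$ of $u(K/K')$ with $\dim S\ge2$. The rule $x\mapsto x\otimes1+1\otimes x$ defines a homomorphism from $u(K)$ to the graded tensor product $S_V\otimes S$. The image of $u(K')$ is $S_V\otimes1$. So the image of $u(K)$ also contains $1\otimes S$, and the homomorphism is onto.

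In each case $\delta(K)\ge2\dim S_W$. This proves the claim.

Start with $K=L$. Suppose that $(K,K)$ acts nontrivially on some finite-dimensional graded-simple $u(L)$-module $V$. Let $K'$ be the annihilator of $V$ in $K$. It is an ideal of $L$, and $\dim K/K'\le\dim S_V\le2n^2$.

We have $\delta(K/K')>1$. Otherwise all graded $K$-composition factors of $V$ would be one-dimensional, and $(K,K)$ would act by strictly triangular matrices. Its common kernel would then be a nonzero graded $L$-submodule, hence all of $V$, contrary to the choice of $V$.

Replace $K$ by $K'$ and repeat. By the claim, this stops after at most $\log_2(2n^2)$ steps. We obtain an ideal $K$ of codimension at most $f(n)$ such that every $x\in(K,K)_0$ acts nilpotently on every finite-dimensional graded $u(L)$-module.

Take $\rho$ and $C=u(\mathfrak a)$ from Lemma 1, where $\mathfrak a=A_0/B_0$. Every $F$-algebra homomorphism $\psi:C\to F$ makes $F^m$ a graded $u(L)$-module, graded by the parities of the $e_j$. So every such $\psi$ kills the entries of $\rho(x)^m$. It remains to show that an element of $C$ killed by all $\psi$ is nilpotent. Then $\rho(x)$, and hence $x$, is nilpotent.

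A non-nilpotent element of $C$ lies in $u(\mathfrak a')$ for some finitely generated restricted subalgebra $\mathfrak a'$. By the Nullstellensatz, some homomorphism $\psi:u(\mathfrak a')\to F$ does not kill it. This $\psi$ extends to $C$ by Zorn's lemma. Indeed, suppose $\psi$ is defined on $u(\mathfrak a')$, and $\mathfrak a''$ is generated by $\mathfrak a'$ and one more element. Then $u(\mathfrak a'')$ is free over $u(\mathfrak a')$. So $u(\mathfrak a'')/(\ker\psi)$ is a nonzero quotient of $F[T]$, and it has a homomorphism to $F$. ∎

The ideal in Lemma 7 need not satisfy a uniform bound on nilpotency indices. We obtain such a bound by applying the lemma to both $L$ and $L^*$.

**The upper bound.** Take $A,B$ as in Petrogradsky's theorem. Passing to $L/B$ does not increase the complexity, and $B_0$ is $p$-nilpotent. So we may assume that $B=0$ and $A$ is abelian. The adjoint action of $u(L)$ on $A$ is then spanned by the actions of the monomials $e_1,\dots,e_m$ of Lemma 1. For $t\ge0$, put
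$$N_t=\{a\in A:\ \text{the even part of } e_j\cdot a \text{ has } p^t\text{-th power zero for all } j\}.$$

The $p$-map is semilinear on $A_0$, so $N_t$ is a graded $L$-submodule. The $p$-th powers of elements of $A_0$ are central in $L$, so $N_t$ is an ideal. Its even part is $p$-nilpotent, and $N_t\subseteq N_{t+1}$.

Let $Z_t$ be the set of elements of $L$ that act on $A/N_t$ with finite rank. The $Z_t$ form an increasing chain of ideals containing $A$. Their union $Z$ therefore equals $Z_{t_0}$ for some $t_0$.

We show that $\dim L/Z\le f(c)$. The field $F^*$ is algebraically closed and $b(L)=c$. By Lemma 7, $L^*$ has an ideal $G$ of codimension at most $f(c)$ such that $(G,G)_0$ is $p$-nil. Since $\dim_{F^*}L^*/Z^*=\dim_FL/Z$, it suffices to show that $G\subseteq Z^*$.

Suppose $x=(x_i)\in G\setminus Z^*$, and fix $s>\dim L^*/G$. For almost all $i$ we have $x_i\notin Z$, and so $x_i\notin Z_i$. For these $i$, choose $a_{i1},\dots,a_{is}\in A$ such that
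$$(x_i,a_{i1}),\dots,(x_i,a_{is})\quad\text{are linearly independent modulo }N_i. \tag{3}$$

Some nontrivial $F^*$-linear combination $a=(a_i)$ of the $s$ elements $(a_{i1})_i,\dots,(a_{is})_i$ of $A^*$ lies in $G$. The finitely many elements $e_j\cdot(x,a)$ lie in $(G,G)$. So for some $t$, all their even parts have $p^t$-th power zero. Hence $(x_i,a_i)\in N_t\subseteq N_i$ for almost all $i$. This contradicts (3), and so $\dim L/Z\le f(c)$.

By (F2) and Lemma 7, $L$ itself has an ideal $K'$ of codimension at most $f(c)$ such that $(K',K')_0$ is $p$-nil. Put $K=K'\cap Z$. It has codimension at most $2f(c)$.

Since $Z/A$ is finite-dimensional and $A$ is abelian, $(Z,Z)$ is finite-dimensional modulo $N_{t_0}$. So the image of $(K,K)_0$ in $L/N_{t_0}$ is a finite-dimensional Lie algebra consisting of nilpotent elements. The associative subalgebra it generates in $u(L/N_{t_0})$ is spanned by the ordered monomials in a basis, and so is finite-dimensional. Nilpotent elements of that subalgebra have bounded index. Since the even part of $N_{t_0}$ is $p$-nilpotent, so is $(K,K)_0$. Thus $\iota(L)\le2f(c)=4c^2\log_2(2c^2)$.

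**The lower bound.** Let $K$ be an ideal of codimension $\iota(L)$ such that $(K,K)_0$ is $p$-nilpotent. Then $r(K)=0$, so $J=I_1(u(K))$ is nil of bounded index by Theorem B.

The algebra $u(L)$ is a free right $u(K)$-module of some rank $d\le p^{\iota(L)}$, so it embeds in $M_d(u(K))$. By the Amitsur–Levitzki theorem, this embedding maps $I_d(u(L))$ into $M_d(J)$. By (F3) and (F1), $c\le d\le p^{\iota(L)}$. ∎

## 7. Examples

**Example 1: the range $n<p$ is sharp.** The simple restricted modules of $\mathfrak{sl}_2$ have dimensions $1,\dots,p$. So $c(u(\mathfrak{sl}_2))=p$ by Proposition 3, while the derived algebra is not $p$-nilpotent. Thus the bound in Theorem A(a) is attained, and the implication (1)⇒(2) of Theorem B fails for $n=p$.

**Example 2: every power of $2$ occurs.** Let $L_0=Ft$ be central with $t^{[p]}=t$. Let $(y,z)=\beta(y,z)t$, where $\beta$ is a nondegenerate symmetric form on a finite-dimensional space $L_1$. Then $r(L)=\dim L_1$.

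**Example 3: bounded index matters.** Let $L_0$ be central, with $u(L_0)=F[t_1,t_2,\dots]/(t_i^{p^i}: i\geq 1)$. Let $L_1$ have basis $y,z_1,z_2,\dots$, with $(y,z_i)=t_i$ and all other brackets of basis elements zero. Then $u(L)$ is PI. Its augmentation ideal is locally nilpotent, so its only simple module is the trivial one. Nevertheless, the $2$-minors $-t_i^2$ have unbounded nilpotency index and the $3$-minors vanish. So $r(L)=2$ and $c(u(L))=2$.

**Example 4: every imperfect field.** Let $a\in F\setminus F^p$, let $q$ be a power of $p$, and put $E=F(a^{1/q})$, so that $[E:F]=q$. Let $L_0=E$ be central, with the Frobenius map as its $p$-map. Let $L_1$ be an odd copy of any $F$-subspace of $E$, and let $(y,z)$ be the product $yz$ in $E$.

Then $(*)$ holds with $\varphi$ the inclusion and $w=1_E$, so $c(u(L))=1$. But $M=0$. Hence, over every imperfect field, $\dim L_1/M$ takes every finite value among algebras with a non-matrix identity. This extends the examples of dimensions $2$ and $3$ in [U]. Here also $\iota(L)\ge\dim L_1$, so some hypothesis on the field is necessary in Theorem C.
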